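\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CT}{\mathcal{C}}
\newcommand{\JF}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Per}{Per}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Four-periodic outer symplectic billiards]{Ivrii's conjecture for\\
  four-periodic outer symplectic billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In this work we prove Ivrii's conjecture for the orbits of period
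  four of outer symplectic billiards, in all dimensions. For every
  convex body in $\R^{2d}$ with $C^2$ boundary, the four-periodic
  points form a set of Hausdorff dimension at most $2d-1$. The bound
  is sharp and requires no hypothesis on the curvature. For strictly
  convex bodies with $C^1$ boundary we embed this set explicitly in
  the sphere $S^{2d-1}$. It follows that a closed hypersurface of
  four-periodic points contains all such points, and that the
  four-periodic orbits of a centrally symmetric body are
  parallelograms. Furthermore, we show that the infinitesimal estimate
  behind the dimension bound fails for every period larger than four.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

How large the set of periodic points of a billiard can be is an old
question. In his work on the second term of Weyl's asymptotic formula,
V. Ivrii~\cite{Ivrii} needed this set to have measure zero, and he
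conjectured that it always does. Much of the later work has proceeded
one period at a time. For ordinary billiards, period three was treated
by M. Rychlik~\cite{Rychlik} in the plane and by
Ya. Vorobets~\cite{Vorobets} in all dimensions, while period four in
the plane is due to A. Glutsyuk and Yu. Kudryashov~\cite{GK}.

The same question can be asked about outer billiards, where a point
outside a convex body is reflected in a point of the boundary. As shown
by S. Tabachnikov~\cite{Tabachnikov}, these systems are defined in any
symplectic vector space; in that generality they are known as
\emph{outer symplectic billiards}. In the plane, the absence of open
sets of periodic points was proved by D. Genin and
S. Tabachnikov~\cite{GT} for period three and by A. Tumanov and
V. Zharnitsky~\cite{TZ} for period four (see also~\cite{Tumanov}). The
problem in higher dimensions is raised, for period three, in the
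list~\cite{Problems}. That case has been solved very recently by
A. Sharipova~\cite{Sharipova}, who shows that a boundary point belongs
to at most one three-periodic trajectory, and in~\cite{Three}, where
the Hausdorff dimension of the set of three-periodic points in
$\R^{2d}$ is bounded by $2d-1$. As far as we know, no other period has
been settled when $d\geq 2$.

The purpose of the present work is to settle period four. Our main
result, Theorem~\ref{thm:main}, states that for any convex body in
$\R^{2d}$ with $C^2$ boundary the set of four-periodic points has
Hausdorff dimension at most $2d-1$ and, hence, zero volume. The body
need not be strictly convex, and the round ball attains the bound.

The proof uses the symplectic area of closed polygons, seen as a
quadratic form. By convexity, this form is nonnegative on the periodic
solutions of the linearized system. In addition, those solutions are
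orthogonal to the trajectory itself, whose area is positive. On
quadrilaterals the form has only $2d$ positive directions, so that
$2d-1$ of them remain. What prevents this count from being a proof is
that the form is degenerate: it is invariant under translations and
under moving the even and the odd vertices in opposite directions. We
deal with the null directions in two stages. Each translation that
solves the linearized system turns out to impose one linear constraint
on all the other solutions and, once the translations have been
removed, the remaining null directions are controlled by the turning of
the normals.

The same comparison of areas can be made between any two periodic
orbits. It leads to Theorem~\ref{thm:embedding}, which embeds the
$k$-periodic points of a strictly convex $C^1$ body in a sphere of
dimension $2d\lfloor (k-1)/2\rfloor-1$. For $k=4$ this has several
global consequences. One of them concerns the relation, discovered by
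M. Berezovik and M. Bialy~\cite{BB}, between hypersurfaces of
four-periodic points and symplectically self-polar bodies.

Some of the ingredients have a long history. The role of the symplectic
area as the action of outer billiards goes back
to~\cite{Tabachnikov}. Playing a convex function against the Fourier
modes of the area is the basic mechanism of F. Clarke's dual action
principle and of its index theory~\cite{Clarke,Ekeland}, and our
embedding is a homogeneous relative of G. Minty's parametrization of
monotone sets~\cite{Minty}.

We do not prove any bound on the measure of the periodic points of
period $k\geq 5$. In fact, Proposition~\ref{prop:identity} shows that,
for each such $k$, the linearized return map can be the identity. Thus,
four is the last period for which the linearized system alone decides
the question.

The paper is arranged as follows. Section~\ref{sec:recollections}
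reviews outer symplectic billiards. Section~\ref{sec:area} studies the
area of closed discrete paths. Section~\ref{sec:reduction} analyzes the
linearized system and proves the main result.
Section~\ref{sec:strictly_convex} constructs the embedding and applies
it to symmetric bodies. Section~\ref{sec:examples} contains examples
showing the limits of our results. Last, Section~\ref{sec:appendix}
collects the standard facts that are used along the way.

\section{Basic recollections}
\label{sec:recollections}

Let $V:=\C^d$, with $d\geq 1$. We write $\ip{\cdot}{\cdot}$ for the
canonical real inner product of $V$ and $\omega(a,b):=\ip{ia}{b}$ for
its symplectic form, so that
\begin{equation}\label{eq:omega}
  \omega(a,ib)=\ip{a}{b} \quad\text{for all } a,b\in V.
\end{equation}

\begin{definition}
  A \emph{table} is a compact convex set $K\subset V$ with nonempty
  interior whose boundary $\partial K$ is a $C^1$ hypersurface. We
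  denote the outer unit normal at $x\in\partial K$ by $n(x)$. The table
  is \emph{strictly convex} if $\partial K$ contains no segment.
\end{definition}

A table has exactly one supporting hyperplane at each boundary point.
Hence, for $x,y\in\partial K$,
\begin{equation}\label{eq:support}
  \ip{x-y}{n(x)}\geq 0, \quad\text{with equality if and only if }
  n(y)=n(x).
\end{equation}
When $K$ is strictly convex, equality holds only for $y=x$.

\begin{definition}\label{def:step}
  A pair $(z,z')\in V\times V$ is a \emph{step} of the table $K$ if
  $x:=(z+z')/2$ lies in $\partial K$ and $(z'-z)/2=t\,i\,n(x)$ for some
  $t>0$.
\end{definition}

In other words, $z'$ is the reflection of $z$ in a boundary point $x$,
and the segment from $z$ to $z'$ runs along the characteristic
direction of $\partial K$ at $x$.

\begin{lemma}\label{le:unique_step}
  If $K$ is strictly convex, each $z\in V$ is the first point of at
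  most one step.
\end{lemma}

\begin{proof}
  Suppose that $z=x-v=x'-v'$, where $v=t\,i\,n(x)$ and
  $v'=t'\,i\,n(x')$ with $t,t'>0$. As $x-x'=v-v'$,
  identity~\eqref{eq:omega} gives
  \begin{equation*}
    0=\omega(x-x',v-v')=t\ip{x-x'}{n(x)}+t'\ip{x'-x}{n(x')}.
  \end{equation*}
  By~\eqref{eq:support} both terms vanish, so that $x=x'$ and $v=v'$.
\end{proof}

For strictly convex $K$ we write $T(z):=z'$ when $(z,z')$ is a step.
This is the \emph{outer symplectic billiard map}. When $\partial K$ is
smooth and positively curved, $T$ is a symplectic diffeomorphism of
$V\setminus K$ (see~\cite{Tabachnikov}). The next definition does not
require the steps to define a map, so it applies to all tables.

\begin{definition}
  A \emph{closed discrete path} of length $k$ is an element
  $z=(z_j)_{j\in\Z/k}$ of $V^k$. Its \emph{midpoints} and
  \emph{half-edges} are
  \begin{equation*}
    x_j(z):=\frac{z_j+z_{j+1}}{2} \quad\text{and}\quad
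    v_j(z):=\frac{z_{j+1}-z_j}{2}.
  \end{equation*}
  The path is a \emph{closed trajectory} of $K$ if every
  $(z_j,z_{j+1})$ is a step. We denote the set of closed trajectories
  of length $k$ by $\CT_k$, and the set of \emph{$k$-periodic points}
  by $\Per_k:=\{z_0 : z\in\CT_k\}$.
\end{definition}

When a closed trajectory $z$ is fixed we write $x_j:=x_j(z)$,
$v_j:=v_j(z)$, $n_j:=n(x_j)$ and $v_j=t_j\,i\,n_j$. Then,
by~\eqref{eq:omega},
\begin{equation}\label{eq:pairing}
  \omega(y,v_j)=t_j\ip{y}{n_j} \quad\text{for all } y\in V.
\end{equation}

\begin{lemma}\label{le:normals}
  Let $z\in\CT_k$. Then,
  \begin{enumerate}
  \item \label{it:normals-sum} $\sum_j t_jn_j=0$; in particular, the
    normals $n_j$ are not all equal, and
  \item \label{it:normals-turn} if $\omega(v_j,v_{j+1})=0$, then
    $n_j=n_{j+1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Point~\ref{it:normals-sum} follows from $\sum_j v_j=0$. As
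  $x_{j+1}-x_j=v_j+v_{j+1}$, identity~\eqref{eq:pairing} gives
  $\omega(v_j,v_{j+1})=t_j\ip{x_j-x_{j+1}}{n_j}$. Hence,
  point~\ref{it:normals-turn} follows from~\eqref{eq:support}.
\end{proof}

\begin{remark}\label{rem:not_parallel}
  By Lemma~\ref{le:normals}, the half-edges of a closed trajectory
  cannot all be parallel. Thus $\CT_1$ and $\CT_2$ are empty, and the
  elements of $\CT_4$ have minimal period four. From now on, $k\geq 3$.
\end{remark}

\section{The area of closed discrete paths}
\label{sec:area}

In this section we diagonalize the symplectic area of closed discrete
paths and, then, see what convexity says about its values on closed
trajectories.

\subsection{The area form and its signature}

\begin{definition}
  The \emph{area form} is the bilinear form on $V^k$ given by
  \begin{equation}\label{eq:area-def}
    A(z,z'):=\sum_{j\in\Z/k}\omega(x_j(z),v_j(z')).
  \end{equation}
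\end{definition}

When~\eqref{eq:area-def} is expanded, the terms $\omega(z_j,z_j')$
cancel and we obtain
\begin{equation*}
  A(z,z')=\frac14\sum_j\big(\omega(z_j,z'_{j+1})+\omega(z'_j,z_{j+1})\big).
\end{equation*}
Hence $A$ is symmetric, and $A(z,z)$ is the symplectic area enclosed by
$z$. For $k=4$ this area only depends on the two diagonals:
\begin{equation}\label{eq:diagonals}
  2A(z,z)=\omega(z_2-z_0,z_3-z_1).
\end{equation}

Let $\zeta:=e^{2\pi i/k}$. Every $z\in V^k$ has a unique expansion
$z_j=\sum_{m\in\Z/k}\zeta^{mj}c_m(z)$, where
$c_m(z):=\frac1k\sum_j\zeta^{-mj}z_j\in V$. For $0<m<k/2$ let
$\lambda_m:=\big(\frac k2\sin\frac{2\pi m}{k}\big)^{1/2}$, and define
\begin{equation*}
  P(z):=(\lambda_mc_m(z))_{0<m<k/2} \quad\text{and}\quad
  Q(z):=(\lambda_mc_{-m}(z))_{0<m<k/2}.
\end{equation*}
Both maps take values in $V^{\ell}$, where
$\ell:=\lfloor (k-1)/2\rfloor$.

\begin{lemma}\label{le:signature}
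  For all $z,z'\in V^k$,
  \begin{equation}\label{eq:signature}
    A(z,z')=\ip{P(z)}{P(z')}-\ip{Q(z)}{Q(z')}.
  \end{equation}
\end{lemma}

\begin{proof}
  The $m$-th Fourier coefficients of $x_j(z)$ and $v_j(z')$ are
  $\frac12(1+\zeta^m)c_m(z)$ and $\frac12(\zeta^m-1)c_m(z')$. As
  $i(1+\zeta^m)(\zeta^{-m}-1)=2\sin\frac{2\pi m}{k}$, Parseval's
  identity gives
  \begin{equation*}
    A(z,z')=\frac k2\sum_{m\in\Z/k}\sin\frac{2\pi m}{k}\,
    \ip{c_m(z)}{c_m(z')},
  \end{equation*}
  which is~\eqref{eq:signature}.
\end{proof}

\subsection{Comparison of closed trajectories}

\begin{lemma}\label{le:comparison}
  Let $K$ be a table that contains a ball of radius $r>0$, and let
  $z,z'\in\CT_k$. The following assertions are true.
  \begin{enumerate}
  \item \label{it:comparison-positive} $A(z,z)\geq r\sum_j t_j>0$.
  \item \label{it:comparison-ineq} $A(z',z)\leq A(z,z)$. If $K$ is
    strictly convex and equality holds, then $z$ and $z'$ have the same
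    midpoints.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $o$ be the center of the ball. By~\eqref{eq:pairing} and
  point~\ref{it:normals-sum} of Lemma~\ref{le:normals},
  $A(z,z)=\sum_jt_j\ip{x_j-o}{n_j}$. Each inner product is at least $r$
  because $o+rn_j\in K$. This proves
  point~\ref{it:comparison-positive}. Similarly,
  \begin{equation*}
    A(z,z)-A(z',z)=\sum_jt_j\ip{x_j-x_j(z')}{n_j},
  \end{equation*}
  so that point~\ref{it:comparison-ineq} follows
  from~\eqref{eq:support}.
\end{proof}

\begin{proposition}\label{prop:compact}
  If $K$ is a strictly convex table, then $\CT_k$ is compact and
  $z\mapsto z_0$ is a homeomorphism from $\CT_k$ onto $\Per_k$.
\end{proposition}

\begin{proof}
  The midpoints of closed trajectories lie in $K$, so their Fourier
  coefficients $\frac12(1+\zeta^m)c_m(z)$ are bounded on $\CT_k$. As
  $1+\zeta^m\neq 0$ for $0<m<k/2$, the map $P$ is bounded on $\CT_k$.
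  Since $r\sum_jt_j\leq A(z,z)\leq\abs{P(z)}^2$, we see that $\CT_k$ is
  bounded.

  Let $z$ be in the closure of $\CT_k$. Then $x_j\in\partial K$ and
  $v_j=t_j\,i\,n_j$, with $t_j\geq 0$. Suppose that $t_j=0$ for some
  $j$. Then $x_{j+1}-x_j=v_{j+1}$ is orthogonal to $n_{j+1}$, so that
  $x_{j+1}=x_j$ by strict convexity, and $t_{j+1}=0$. By induction, all
  the $t_j$ vanish and all the midpoints coincide. But, then, the
  normals of any closed trajectory near $z$ lie in an open half-space,
  contradicting point~\ref{it:normals-sum} of Lemma~\ref{le:normals}.
  Hence $z\in\CT_k$, and $\CT_k$ is compact. The last assertion follows
  because, by Lemma~\ref{le:unique_step}, $z\mapsto z_0$ is injective
  on $\CT_k$.
\end{proof}

\section{Reduction of the linearized system}
\label{sec:reduction}

Throughout this section $K$ is a table with $C^2$ boundary, not
necessarily strictly convex. Given $z\in\CT_k$, we denote the shape
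operator at $x_j$ by $B_j:=dn(x_j)$. It is a symmetric and positive
semidefinite endomorphism of $T_{x_j}\partial K=n_j^\perp$.

\subsection{Periodic Jacobi fields}

\begin{definition}\label{def:jacobi}
  A \emph{periodic Jacobi field} along $z\in\CT_k$ is a closed discrete
  path $w\in V^k$ whose midpoints $\xi_j:=x_j(w)$ and half-edges
  $\eta_j:=v_j(w)$ satisfy, for all $j$,
  \begin{equation}\label{eq:jacobi}
    \ip{\xi_j}{n_j}=0 \quad\text{and}\quad
    \eta_j=i\,(\tau_jn_j+t_jB_j\xi_j) \ \text{ for some } \tau_j\in\R.
  \end{equation}
  These fields form a vector space, that we denote by $\JF_z$.
\end{definition}

Equations~\eqref{eq:jacobi} are the linearization of the conditions in
Definition~\ref{def:step}.

\begin{lemma}\label{le:jacobi_area}
  Let $z\in\CT_k$ and $w\in\JF_z$. Then,
  \begin{enumerate}
  \item \label{it:jacobi_area-orth} $A(w,z)=0$, and
  \item \label{it:jacobi_area-pos} $A(w,w)\geq 0$, with equality if and
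    only if $B_j\xi_j=0$ for all $j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:pairing}, $A(w,z)=\sum_jt_j\ip{\xi_j}{n_j}=0$.
  By~\eqref{eq:omega} and~\eqref{eq:jacobi},
  \begin{equation*}
    A(w,w)=\sum_j\omega(\xi_j,\eta_j)=\sum_jt_j\ip{\xi_j}{B_j\xi_j},
  \end{equation*}
  and point~\ref{it:jacobi_area-pos} follows because each $B_j$ is
  positive semidefinite.
\end{proof}

As $A(z,z)>0$, point~\ref{it:jacobi_area-orth} shows that
$z\notin\JF_z$. We define the \emph{extended space}
\begin{equation*}
  \widehat{\JF}_z:=\JF_z\oplus\R z\subset V^k.
\end{equation*}
For $w\in\JF_z$ and $\mu\in\R$ we have
\begin{equation}\label{eq:extended_area}
  A(w+\mu z,w+\mu z)=A(w,w)+\mu^2A(z,z)\geq 0.
\end{equation}

\subsection{Reduction by translations}

We identify $V$ with the space of constant paths in $V^k$ and define
\begin{equation*}
  H:=V\cap\JF_z \quad\text{and}\quad
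  W:=\{y\in V : \omega(c,y)=0 \text{ for all } c\in H\}.
\end{equation*}
Thus, $H$ is the group of translations that are symmetries of the
linearized system. It is trivial if some $B_j$ is invertible, but not
in general. As $\omega$ is nondegenerate,
\begin{equation}\label{eq:dimensions}
  \dim H+\dim W=2d.
\end{equation}
The next result shows that every such symmetry constrains the whole
extended space.

\begin{lemma}\label{le:first_stage}
  If $w\in\widehat{\JF}_z$, then $v_j(w)\in W$ for all $j$.
\end{lemma}

\begin{proof}
  Let $c\in H$. All the midpoints of the constant path $c$ are equal to
  $c$, so that $\ip{c}{n_j}=0$ for all $j$. Also $A(c,c)=0$, and
  Lemma~\ref{le:jacobi_area} gives $B_jc=0$ for all $j$. Hence, for
  $w\in\JF_z$, the symmetry of $B_j$ implies that
  \begin{equation*}
    \omega(c,\eta_j)=\tau_j\ip{c}{n_j}+t_j\ip{B_jc}{\xi_j}=0.
  \end{equation*}
  In addition, $\omega(c,v_j)=t_j\ip{c}{n_j}=0$. The result follows by
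  linearity.
\end{proof}

\subsection{The residual null directions}

Now we take $k=4$. For $w\in\widehat{\JF}_z$, consider the diagonals
$a(w):=w_2-w_0$ and $b(w):=w_3-w_1$. By Lemma~\ref{le:first_stage},
both lie in $W$. Let $\pi_W:V\rightarrow W$ be the orthogonal
projection, and define the real linear map
\begin{equation*}
  L:\widehat{\JF}_z\rightarrow W \quad\text{by}\quad
  L(w):=b(w)+\pi_W(i\,a(w)).
\end{equation*}

\begin{lemma}\label{le:second_stage}
  For any $z\in\CT_4$, the kernel of $L$ is $H$.
\end{lemma}

\begin{proof}
  Clearly $H\subset\ker L$. Conversely, let $w\in\ker L$ and write
  $a:=a(w)$, $b:=b(w)$ and $\eta_j:=v_j(w)$. Using~\eqref{eq:diagonals}
  and $b\in W$ we obtain
  \begin{equation*}
    2A(w,w)=\ip{ia}{b}=\ip{\pi_W(ia)}{b}=-\abs{b}^2.
  \end{equation*}
  Comparing with~\eqref{eq:extended_area}, we see that $b=0$,
  $w\in\JF_z$ and $A(w,w)=0$. This has three consequences.

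  First, by Lemma~\ref{le:jacobi_area} and~\eqref{eq:jacobi}, each
  $\eta_j$ is a real multiple of $v_j$. Second, as
  $b=2(\eta_1+\eta_2)=-2(\eta_3+\eta_0)$,
  \begin{equation}\label{eq:opposite}
    \eta_2=-\eta_1 \quad\text{and}\quad \eta_3=-\eta_0.
  \end{equation}
  Third, $\pi_W(ia)=-b=0$. As $v_j\in W$, this gives
  \begin{equation}\label{eq:a_orthogonal}
    \omega(a,v_j)=0 \text{ for all } j, \quad\text{where}\quad
    a=2(\eta_0+\eta_1)=-2(\eta_2+\eta_3).
  \end{equation}

  Suppose that $\eta_1\neq 0$. By~\eqref{eq:opposite}, $\eta_2\neq 0$
  and $v_1$ is parallel to $v_2$, so that $\omega(v_1,v_2)=0$. Taking
  $j=0$ and $j=3$ in~\eqref{eq:a_orthogonal} we get
  $\omega(\eta_1,v_0)=0$ and $\omega(\eta_2,v_3)=0$, that is,
  $\omega(v_0,v_1)=\omega(v_2,v_3)=0$. By point~\ref{it:normals-turn}
  of Lemma~\ref{le:normals} the four normals are equal, which
  contradicts point~\ref{it:normals-sum} of the same result.

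  Suppose that $\eta_0\neq 0$. Now~\eqref{eq:opposite} gives
  $\omega(v_3,v_0)=0$, while $j=1$ and $j=2$
  in~\eqref{eq:a_orthogonal} give
  $\omega(v_0,v_1)=\omega(v_2,v_3)=0$. We reach the same contradiction.

  Hence all the $\eta_j$ vanish and $w$ is a constant path in $\JF_z$,
  that is, $w\in H$.
\end{proof}

\begin{proposition}\label{prop:nullity}
  For any $z\in\CT_4$, we have $\dim\JF_z\leq 2d-1$.
\end{proposition}

\begin{proof}
  By Lemma~\ref{le:second_stage} and~\eqref{eq:dimensions},
  $\dim\JF_z+1=\dim\widehat{\JF}_z\leq\dim H+\dim W=2d$.
\end{proof}

\subsection{The set of four-periodic points}

\begin{theorem}\label{thm:main}
  Let $K\subset\C^d$ be a table with $C^2$ boundary. Then, the
  following statements are true.
  \begin{enumerate}
  \item \label{it:main-rect} $\Per_4$ is covered by countably many
    images of compact balls of dimension at most $2d-1$ under $C^1$
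    maps.
  \item \label{it:main-null} $\Per_4$ has Hausdorff dimension at most
    $2d-1$. In particular, it has zero Lebesgue measure.
  \item \label{it:main-finite} If $K$ is strictly convex, the
    $(2d-1)$-dimensional Hausdorff measure of $\Per_4$ is finite.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Consider the $C^2$ manifold $X:=(\partial K\times(0,\infty))^4$ and
  the $C^1$ map $F:X\rightarrow V^4$ whose components are
  \begin{equation*}
    F_j(x,t):=\big(x_j+t_j\,i\,n(x_j)\big)
    -\big(x_{j+1}-t_{j+1}\,i\,n(x_{j+1})\big).
  \end{equation*}
  The formula $z_j:=x_j-t_j\,i\,n(x_j)$ defines a homeomorphism from
  $F^{-1}(0)$ onto $\CT_4$. Fix a point of $F^{-1}(0)$ and let $z$ be
  the corresponding trajectory. Given a tangent vector $(\xi,\tau)$ to
  $X$ at that point, let $\eta_j:=i\,(\tau_jn_j+t_jB_j\xi_j)$. Then
  $(\xi,\tau)\in\ker dF$ if and only if
  $\xi_j+\eta_j=\xi_{j+1}-\eta_{j+1}$ for all $j$. In this case, the
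  path $w_j:=\xi_j-\eta_j$ has midpoints $\xi_j$ and half-edges
  $\eta_j$, so it belongs to $\JF_z$ and it determines $(\xi,\tau)$. By
  Proposition~\ref{prop:nullity}, $\dim\ker dF\leq 2d-1$.

  By Lemma~\ref{le:zero_sets}, each point of $F^{-1}(0)$ has a
  neighborhood in $F^{-1}(0)$ that is contained in a compact $C^1$
  embedded ball in $X$ of dimension at most $2d-1$. Countably many of
  these neighborhoods cover $F^{-1}(0)$. As $\Per_4$ is the image of
  $F^{-1}(0)$ under the $C^1$ map $(x,t)\mapsto x_0-t_0\,i\,n(x_0)$,
  point~\ref{it:main-rect} holds. Each of the resulting images has
  finite $(2d-1)$-dimensional Hausdorff measure, which proves
  point~\ref{it:main-null}. When $K$ is strictly convex, $F^{-1}(0)$ is
  compact by Proposition~\ref{prop:compact}. Then finitely many balls
  suffice, and point~\ref{it:main-finite} follows.
\end{proof}

\section{Strictly convex tables}
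\label{sec:strictly_convex}

In this section $K$ is a strictly convex table, and its boundary is
only assumed to be $C^1$. We identify $\CT_k$ with $\Per_k$ using
Proposition~\ref{prop:compact}.

\subsection{Embedding in a sphere}

For $z\in\CT_k$ we have $\abs{P(z)}^2\geq A(z,z)>0$. Hence there is a
continuous map into the unit sphere of $V^\ell$,
\begin{equation*}
  \Phi:\CT_k\rightarrow S^{2d\ell-1} \quad\text{given by}\quad
  \Phi(z):=\frac{P(z)}{\abs{P(z)}}.
\end{equation*}

\begin{theorem}\label{thm:embedding}
  For every strictly convex table and every $k\geq 3$, the map $\Phi$
  is a topological embedding.
\end{theorem}

\begin{proof}
  As $\CT_k$ is compact, it is enough to show that $\Phi$ is injective.
  Assume that $\Phi(z)=\Phi(z')$, and let $\alpha:=A(z,z)^{1/2}$ and
  $\alpha':=A(z',z')^{1/2}$. By~\eqref{eq:signature}, $\abs{P(z)}$ is
  the norm of the vector $(\alpha,Q(z))\in\R\oplus V^\ell$, and
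  similarly for $z'$. The Cauchy--Schwarz inequality in that space
  gives
  \begin{equation*}
    A(z,z')=\abs{P(z)}\,\abs{P(z')}-\ip{Q(z)}{Q(z')}\geq\alpha\alpha'.
  \end{equation*}
  On the other hand, $A(z,z')\leq\min(\alpha^2,\alpha'^2)$ by
  Lemma~\ref{le:comparison}. It follows that $\alpha=\alpha'$ and
  $A(z,z')=A(z,z)$. By the same result, $z$ and $z'$ have the same
  midpoints and, hence, the same normals.

  Let $c:=z_0-z_0'$. Equality of the midpoints gives
  $z_j-z_j'=(-1)^jc$ for $0\leq j\leq k$, so that
  $v_j(z)-v_j(z')=\pm c$ for all $j$. Both $v_j(z)$ and $v_j(z')$ are
  real multiples of $i\,n_j$. Thus, if $c\neq 0$, all the half-edges of
  $z$ are parallel to $c$, contradicting
  Remark~\ref{rem:not_parallel}. We conclude that $z=z'$.
\end{proof}

For $k=3,4$ we have $\ell=1$, and $\Phi$ sends $p\in\Per_k$ to the unit
vector in the direction of $\sum_{j=0}^{k-1}\zeta^{-j}T^j(p)$. Below, a
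\emph{closed hypersurface} is a nonempty compact topological manifold
of dimension $2d-1$ without boundary.

\begin{corollary}\label{cor:sphere}
  Let $K$ be a strictly convex table and $k\in\{3,4\}$. Then,
  \begin{enumerate}
  \item \label{it:sphere-conj} $\Phi$ embeds $\Per_k$ in $S^{2d-1}$ and
    $\Phi\circ T=\zeta\,\Phi$ on $\Per_k$,
  \item \label{it:sphere-interior} $\Per_k$ has empty interior, and
  \item \label{it:sphere-all} if $\Per_k$ contains a closed
    hypersurface $\Sigma$, then $\Per_k=\Sigma$ and
    $\Phi:\Sigma\rightarrow S^{2d-1}$ is a homeomorphism.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Shifting the indices of a path by one multiplies $c_1$ by $\zeta$,
  which gives point~\ref{it:sphere-conj}. By invariance of domain, a
  nonempty open subset of $\R^{2d}$ cannot be embedded in $S^{2d-1}$;
  this is point~\ref{it:sphere-interior}. For the same reason
  $\Phi(\Sigma)$ is open in $S^{2d-1}$. Being compact, it is the whole
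  sphere, and point~\ref{it:sphere-all} follows from the injectivity of
  $\Phi$.
\end{proof}

\begin{remark}
  The case $k=3$ is included because it comes with the same proof. As
  we mentioned in Section~\ref{sec:introduction}, Ivrii's conjecture
  for that period is due to~\cite{Sharipova,Three}, and~\cite{Sharipova}
  provides an injection of $\Per_3$ into $\partial K$.
\end{remark}

\subsection{Tables with symmetries}

The next result shows that the four-periodic orbits cannot break
certain symmetries of the table.

\begin{proposition}\label{prop:symmetric}
  Let $K$ be a strictly convex table and $z\in\CT_4$.
  \begin{enumerate}
  \item If $K=-K$, then $z_{j+2}=-z_j$ for all $j$.
  \item If $K=iK$, then $z_{j+1}=iz_j$ for all $j$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Unitary maps that preserve $K$ send steps to steps. Hence
  $z_j':=-z_{j+2}$ in the first case, and $z_j':=-iz_{j+1}$ in the
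  second, define elements of $\CT_4$. In both cases $c_1(z')=c_1(z)$,
  so that $z'=z$ by Theorem~\ref{thm:embedding}.
\end{proof}

Assume that $K=-K$ and let $h(y):=\max_{x\in K}\omega(x,y)$. The body
$K^\omega:=\{h\leq 1\}$ is the \emph{symplectic polar} of $K$.
By~\eqref{eq:omega}, for $y\neq 0$ the maximum is attained at
$x\in\partial K$ if and only if $y$ is a positive multiple of
$i\,n(x)$. The connection between the condition $K=K^\omega$ and
hypersurfaces of four-periodic points is due to~\cite{BB}. Our
contribution to the following statement is that no assumption is needed
on the shape of the orbits or on the position of the hypersurface; we
give the whole argument, as it is short.

\begin{corollary}\label{cor:self_polar}
  Let $K$ be a strictly convex table with $K=-K$. Then $\Per_4$
  contains a closed hypersurface if and only if $K$ is a dilate of
  $K^\omega$.
\end{corollary}

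\begin{proof}
  Notice that $K$ is a dilate of $K^\omega$ if and only if $h$ is
  constant on $\partial K$.

  Assume that $\Per_4$ contains a closed hypersurface, so that $\CT_4$
  is a sphere by Corollary~\ref{cor:sphere}. By
  Proposition~\ref{prop:symmetric}, each $z\in\CT_4$ satisfies
  $v_0=x_1$ and $v_1=-x_0$. Thus $x_0$ is the only point of
  $\partial K$ on the ray spanned by $-i\,n(x_1)$, and $z_0=x_0-x_1$ is
  determined by $x_1$. The map $z\mapsto x_1$ is therefore a continuous
  injection of $\CT_4$ into $\partial K$ and, by invariance of domain,
  it is onto. By point~\ref{it:convex-support} of
  Lemma~\ref{le:convex} and~\eqref{eq:pairing}, for $u\in V$,
  \begin{equation*}
    dh(x_1)(u)=\omega(x_0,u)=\omega(u,v_1)=t_1\ip{u}{n_1}.
  \end{equation*}
  Hence the differential of $h|_{\partial K}$ vanishes everywhere, and
  $h$ is constant on $\partial K$.

  Conversely, assume that $h$ is constant on $\partial K$. Given
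  $x\in\partial K$, let $y$ be the point of $\partial K$ on the ray
  spanned by $i\,n(x)$. Then $\omega(y,-x)=\omega(x,y)=h(y)=h(-x)$, so
  that $-x$ is a positive multiple of $i\,n(y)$. It follows that
  $(x-y,\,x+y,\,y-x,\,-x-y)\in\CT_4$. This trajectory depends
  continuously on its first midpoint $x$, and we obtain an embedding of
  $\partial K$ in $\CT_4$.
\end{proof}

\section{Examples}
\label{sec:examples}

In this section we show that the dimension bound cannot be lowered,
that corners cannot be allowed, and that
Proposition~\ref{prop:nullity} does not extend to any larger period.

\subsection{The ball and the square}

\begin{example}
  Let $K$ be the unit ball, so that $n(x)=x$. The steps are the pairs
  $((1-it)x,(1+it)x)$ with $\abs{x}=1$ and $t>0$. Hence $T$ acts on the
  sphere of radius $\sqrt{1+t^2}$ as multiplication by
  $(1+it)/(1-it)$, and $\Per_4$ is the sphere of radius $\sqrt2$. Its
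  dimension is $2d-1$.
\end{example}

\begin{example}
  The planar outer billiard around a square has an open set of points
  that are reflected successively in the four vertices. The composition
  of those reflections is the identity, so that all these points are
  four-periodic (see~\cite{TZ}).
\end{example}

\subsection{Periods larger than four}

\begin{proposition}\label{prop:identity}
  For all $d\geq 1$ and $k\geq 5$ there are a table $K\subset\C^d$,
  with $C^\infty$ boundary of positive curvature, and a point $p$ of
  minimal period $k$ such that $d(T^k)(p)$ is the identity.
\end{proposition}

\begin{proof}
  Let $\theta:=2\pi/k$, $t:=\tan(\theta/2)$ and
  $\rho:=2\cos\theta/(1+\cos\theta)$. As $k\geq 5$, we have
  $0<\rho<1$. Let $\varepsilon:=(1-\rho)/k^2$ and
  $q(\varphi):=1-\varepsilon+\varepsilon\cos(k\varphi)$. Since
  \begin{equation*}
    q+q''=1-\varepsilon-(k^2-1)\varepsilon\cos(k\varphi)\geq\rho,
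  \end{equation*}
  $q$ is the support function of a smooth and positively curved table
  $K_0\subset\C$ that is invariant under multiplication by $\zeta$. The
  point $\zeta^j$ lies in $\partial K_0$, where the normal is $\zeta^j$
  and the radius of curvature is $\rho$. Let $f$ be the function
  provided by point~\ref{it:convex-defining} of Lemma~\ref{le:convex}
  for $K_0$, let $\beta:=\frac12\abs{\nabla f(1)}$, and define
  \begin{equation*}
    K:=\{(u,u')\in\C\times\C^{d-1} : f(u)+\beta\abs{u'}^2\leq 1\}.
  \end{equation*}
  This table is smooth and positively curved. As $\zeta(1-it)=1+it$,
  the path $z_j:=(\zeta^j(1-it),0)$ is a closed trajectory with
  midpoints $(\zeta^j,0)$. We take $p:=z_0$.

  The differential $dT(z_j)$ sends $\xi_j-\eta_j$ to $\xi_j+\eta_j$,
  where $\xi_j$ and $\eta_j$ are as in~\eqref{eq:jacobi}. The shape
  operator $B_j$ is $1/\rho$ on the tangent line of $\partial K_0$ and,
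  by the choice of $\beta$, it is the identity on $\C^{d-1}$. Hence
  $dT(z_j)$ preserves both factors of $\C\times\C^{d-1}$. On the second
  one it is multiplication by $(1+it)/(1-it)=\zeta$, so that
  $d(T^k)(p)$ is the identity there.

  On the first factor, for $j=0$, we have $\xi_0=is$ and
  $\eta_0=i\tau-ts/\rho$ with $s,\tau\in\R$. Thus, in the basis
  $(1,i)$, the matrix of $dT(z_0)$ is
  \begin{equation*}
    S:=\begin{pmatrix} -1 & 0\\ 2\rho/t & -1\end{pmatrix}.
  \end{equation*}
  If $R$ is the rotation by $\theta$, the symmetry of $K_0$ shows that
  $dT(z_j)$ has matrix $R^jSR^{-j}$. Therefore $d(T^k)(p)$ has matrix
  $R^k(R^{-1}S)^k=(R^{-1}S)^k$. The determinant of $R^{-1}S$ is $1$ and
  its trace is
  \begin{equation*}
    \frac{2\rho\sin\theta}{t}-2\cos\theta
    =2\rho(1+\cos\theta)-2\cos\theta=2\cos\theta.
  \end{equation*}
  So $R^{-1}S$ has the distinct eigenvalues $\zeta$ and $\zeta^{-1}$,
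  and its $k$-th power is the identity.
\end{proof}

\begin{remark}
  Propositions~\ref{prop:nullity} and~\ref{prop:identity} show that,
  for $k\geq 4$, the bound $\dim\JF_z\leq 2d-1$ holds for all $C^2$
  tables and all $z\in\CT_k$ if and only if $k=4$.
  Proposition~\ref{prop:identity} concerns a single orbit, and makes no
  claim about the measure of $\Per_k$.
\end{remark}

\section{Appendix}
\label{sec:appendix}

Here we state, in the form in which they were used, some standard facts
about zero sets and convex bodies.

\subsection{Zero sets}

\begin{lemma}\label{le:zero_sets}
  Let $X$ be a manifold, $F:X\rightarrow\R^N$ a $C^1$ map and
  $p\in F^{-1}(0)$. Then, a neighborhood of $p$ in $F^{-1}(0)$ is
  contained in a $C^1$ submanifold of $X$ of dimension
  $\dim\ker dF(p)$.
\end{lemma}

\begin{proof}
  Let $\pi$ be a linear projection of $\R^N$ onto the image of $dF(p)$.
  Then $\pi\circ F$ is a submersion near $p$, and its zero set contains
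  that of $F$. The result follows from the implicit function theorem.
\end{proof}

\subsection{Convex bodies}

\begin{lemma}\label{le:convex}
  Let $K$ be a table with $0$ in its interior.
  \begin{enumerate}
  \item \label{it:convex-support} If $K$ is strictly convex, the
    function $h(y):=\max_{x\in K}\omega(x,y)$ is $C^1$ on
    $V\setminus\{0\}$, and $dh(y)=\omega(x,\cdot)$, where $x$ is the
    point at which the maximum is attained.
  \item \label{it:convex-defining} If $\partial K$ is $C^\infty$ and
    positively curved, there is a $C^\infty$ function $f$ on $V$, with
    positive definite Hessian, such that $K=\{f\leq 1\}$. It can be
    chosen invariant under all the unitary maps that preserve $K$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $h(y)$ is the support function of $K$ evaluated at $-iy$,
  point~\ref{it:convex-support} follows from Corollary 1.7.3
  in~\cite{Schneider}, together with the fact that a differentiable
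  convex function is $C^1$.

  For point~\ref{it:convex-defining}, let $g$ be the square of the
  gauge function of $K$. Away from $0$, it is smooth and has positive
  definite Hessian. Choose a smooth convex function $\chi$ that
  vanishes on $(-\infty,\frac14]$, has $\chi'>0$ on $(\frac14,\infty)$
  and satisfies $\chi(1)=1$. Choose, also, a smooth function $\psi$
  equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$.
  Then $f(u):=\chi(g(u))+\delta\,\psi(g(u))\abs{u}^2$ has the required
  properties for all sufficiently small $\delta>0$.
\end{proof}

\end{document}
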